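# Minimal genus rational Seifert surfaces in Seifert fibered spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Licata and Sabloff constructed a rational Seifert surface for any rationally null-homologous knot in a Seifert fibered space, starting from its projection to the base. We give a Seifert algorithm that works for links, realizes a prescribed cohomology class, and controls the genus. The Euler characteristic of its output is an explicit maximum over Eulerian orientations of the diagram. If every disc region is sufficiently twisted, this formula computes the Thurston norm. It also gives a criterion for fibering. Finally, for every rationally null-homologous knot whose exterior is irreducible and not a solid torus, some diagram yields a surface realizing the rational genus.

## 1. Introduction

### Previous results

Licata and Sabloff [LS, Theorems 1.1 and 1.2] proved that a knot in a Seifert fibered space is rationally null-homologous if and only if its labeled diagram admits a "formal rational Seifert surface" with a compatible "fiber distribution". From these data they construct a rational Seifert surface.

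Later Seifert algorithms treat lens spaces (Zhang [Z]), Heegaard diagrams (Alegria–Menasco [AM]) and surgery diagrams (Kim [K]). To my knowledge, none of these comes with a criterion for minimal genus. The question is raised in [AM].

The classical algorithm in $S^3$ gives minimal genus for alternating diagrams, by work of Crowell and Murasugi (see [G2]). For some knots, however, it fails on every diagram [M]. Normal surface theory computes Thurston norms algorithmically [CTW], but does not give a formula in terms of a diagram.

### Notation

Let $\pi\colon M\to\Sigma$ be a closed connected oriented Seifert fibered space over an oriented orbifold. An oriented link $L$ is *generic* if it misses the exceptional fibers and projects to an immersed curve $\Gamma$ with only transverse double points. We also require each component of $\Gamma$ to contain a crossing, which can be arranged by adding kinks. The *regions* are the components of $\Sigma\setminus\Gamma$. A region $R$ has $k(R)$ corners and orbifold Euler characteristic $\chi(R)$.

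Let $E$ be the exterior of $L$, and let $x$ be its Thurston norm. For $\varphi\in H^1(E;\mathbb Z)$, let $m(R)$ be the value of $\varphi$ on a regular fiber over $R$, and let $a(K)$ be its value on the meridian of a component $K$. Call $\varphi$ *spanning* if every $a(K)\ne0$. A *rational Seifert surface* is an oriented properly embedded surface in $E$ that meets every boundary torus in coherently oriented, essential, non-meridional curves.

Lift $\partial R$ by following $L$ along the edges and taking, at each corner, the average of the two fiber arcs joining the strands. Pushed into $\pi^{-1}(R)$, this cycle is rationally homologous to $g(R)$ times the fiber. Up to convention, $g(R)$ is Turaev's *gleam* [Tu]. If $R$ has defect $n(R)$ in the sense of [LS], with $k^+$ positive and $k^-$ negative corners, then
$$g(R)=n(R)-\tfrac12(k^+-k^-).$$

A *disc region* is a disc with at most one cone point. If that point has order $\alpha$ (with $\alpha=1$ if there is none), the *excess* of the region is
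$$\alpha\left(|g(R)|-\tfrac12k(R)\right).$$

An *Eulerian orientation* $\varepsilon$ of $\Gamma$ has two incoming and two outgoing half-edges at each crossing. Two half-edges at a crossing either bound a corner of a region $R$ or form a strand of a component $K$. Give such a pair the weight $|m(R)|$ or $|a(K)|$ respectively. Let $b_v(\varepsilon)$ be the average of the weights of the incoming pair and the outgoing pair at $v$.

The 1-cycle $\varepsilon$ has a canonical lift $Z(\varepsilon)$ to $E$, defined in §2.1. Put
$$\ell_\varepsilon(\varphi)=\varphi(Z(\varepsilon))+\sum_v b_v(\varepsilon),\qquad U(\varphi)=\max_\varepsilon \ell_\varepsilon(\varphi)-\sum_R|m(R)|\,\chi(R).$$
If $\varepsilon=\partial\sum_R h(R)R$, then
$$\varphi(Z(\varepsilon))=\sum_R h(R)\,g(R)\,m(R).$$
This always applies when the underlying surface of $\Sigma$ is a sphere. In that case $U$ is read directly from the labeled diagram.

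### New results

**Theorem A.** *Let $L$ be generic and let $\varphi$ be a spanning class.*

1. *The algorithm of §§2–3 produces a rational Seifert surface $S$ dual to $\varphi$ with $-\chi(S)=U(\varphi)$. If $E$ is irreducible and not a solid torus, then $S$ has no disc or sphere components, so $x(\varphi)\le U(\varphi)$.*
2. *If every disc region has excess at least $2$, then $E$ is irreducible and $x(\varphi)=\max\{0,U(\varphi)\}$.*
3. *Suppose every $m(R)\neq0$. If exactly one $\varepsilon$ maximizes $\ell_\varepsilon(\varphi)$, then $\varphi$ is fibered and $x(\varphi)=\max\{0,U(\varphi)\}$, whatever the gleams. Conversely, under the hypothesis of (2), if $\varphi$ is fibered then the maximizer is unique.*

By continuity, (2) determines the whole Thurston norm of $E$. Its hypothesis excludes only finitely many values of each gleam. The next theorem has no twisting hypothesis.

**Theorem B.** *Let $S$ be a rational Seifert surface without closed components for a link $L\subset M$, dual to $\varphi$. Then $L$ is isotopic to a generic link for which $U(\varphi)\le-\chi(S)$.*

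The rational genus of a rationally null-homologous knot is $\|K\|=\min_\varphi x(\varphi)/(2|a(K)|)$, and it is attained by a connected rational Seifert surface [CG]. Theorems A(1) and B therefore give the following.

**Corollary C.** *Let $K\subset M$ be a rationally null-homologous knot whose exterior is irreducible and not a solid torus. Then*
$$\|K\|=\min \frac{U(\varphi)}{2|a(K)|},$$
*where the minimum is over all generic positions of $K$ and all spanning classes. In particular, for any Seifert fibration of $S^3$, the algorithm attains the genus of every nontrivial knot on some diagram.*

### Examples

Let $\Gamma\subset S^2$ be a figure-eight curve with lobes $R_1,R_2$ and third region $R_0$. Write $m_i=m(R_i)$ and $g_i=g(R_i)$. The Eulerian orientations are $\pm\partial R_1\pm\partial R_2$, so
$$U=\max\big\{|g_1m_1-g_2m_2|+|m_0|,\ |g_1m_1+g_2m_2|+|a|\big\}-\sum_i|m_i|\chi(R_i).$$

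The running example of [LS], a knot in $L(5,2)$, has $a=5$, $(m_1,m_0,m_2)=(6,1,-4)$ and $(g_1,g_0,g_2)=(-1,0,-\frac32)$. There is a cone point of order $2$ in $R_1$. Here $U=13-8=5$ and the maximizer is unique. So this knot is fibered and has rational genus $\frac12$.

For the Hopf fibration, take $(g_1,g_0,g_2)=(\frac52,-4,\frac12)$ and $a=1$. Then $(m_1,m_0,m_2)=(3,2,1)$, the excesses are $2,3,0$, and $U=3$. The lobe $R_2$ is a removable kink. After removing it, the knot lies on a Hopf torus and links the two cores $3$ and $2$ times. It is a trefoil, so $x=1$.

Thus the constant $2$ in Theorem A(2) cannot be replaced by $0$. I do not know whether $1$ suffices.

### Sources of ideas

The blocks in §2 are those of Costantino–Thurston [CT]. The duality in §3 is closely related to the Eulerian coorientations of Cossarini–Dehornoy [CD], who used them to classify certain Birkhoff sections of geodesic flows. Baker–Taylor [BT] show in general that the Thurston norm behaves predictably under all but finitely many fillings of one boundary torus. Section 5 gives an explicit condition for simultaneous fillings in our setting. Section 6 uses surgery on folds in the spirit of Eliashberg [E]. It extends the classical fact that Seifert surfaces in $\mathbb R^3$ can be made nowhere vertical (see [BJV]).

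## 2. The algorithm

### 2.1 Blocks

Let $\nu$ be a regular neighborhood of $\Gamma$ containing no cone point. Put $N=E\cap\pi^{-1}(\nu)$ and $V_R=\pi^{-1}(R\setminus\operatorname{int}\nu)$.

Over an arc crossing the middle of an edge $e$ lies a pair of pants $P_e\subset N$. Its boundary circles, or *cuffs*, are two fibers and a meridian of $L$. Orient the edges and coorient the $P_e$ accordingly. These pants cut $N$ into one *block* for each crossing.

A block $B$ is $(\text{octagon})\times\mathbb R/\mathbb Z$ with tubes removed around two horizontal diameters, at heights $0$ and $\frac12$. Number its half-edges $1,\dots,4$ in any order, and call the corresponding pants $P_1,\dots,P_4$. The rest of $\partial B$ consists of six annuli $A_{ij}$, where $A_{ij}$ joins $P_i$ to $P_j$. The weight of the pair $\{i,j\}$ is the absolute value of the class on the core of $A_{ij}$.

The levels $0$ and $\frac12$ meet $B$ in four discs. Each misses exactly one pair of pants; let $D_l$ be the one missing $P_l$. It crosses $A_{ij}$ once if $l\notin\{i,j\}$ and misses it otherwise. For $i\ne l$ it meets $P_i$ in an arc, called a *seam*.

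These discs cut $B$ into two balls $T^+$ and $T^-$, each $P_i$ into two hexagons, and each $A_{ij}$ into two rectangles. We match the seams on the two sides of each $P_e$.

Each edge $e$ has two lifts, which join the centers of the adjacent balls through the centers of the two hexagons of $P_e$. For a 1-cycle $z$ in $\Gamma$, let $Z(z)$ be the cycle obtained by replacing each edge by the average of its lifts. Then $Z(\partial R)$, pushed onto $\partial V_R$, is the cycle defining the gleam:
$$Z(\partial R)=g(R)\,[\text{fiber}]\quad\text{in }H_1(V_R;\mathbb Q).\tag{1}$$
The functions $\ell_\varepsilon$ are now defined on all of $H^1(N;\mathbb R)$. They are continuous and positively homogeneous.

### 2.2 Model surfaces

Let $\psi\in H^1(N;\mathbb Z)$. In a block, coorient the $D_i$ out of $T^+$. Their classes generate $H^1(B;\mathbb Z)$, with the single relation $\sum[D_i]=0$. Write $\psi|_B=\sum y_i[D_i]$, and choose the numbering so that
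$$y_1\le y_2\le y_3\le y_4 .$$
If $\{i,j,k,l\}=\{1,2,3,4\}$, the weight of $\{i,j\}$ is $|y_k-y_l|$.

Let $Q^\pm\subset T^\pm$ be the disc separating $D_1,D_2$ from $D_3,D_4$ whose boundary runs through
$$P_1,\ A_{13},\ P_3,\ A_{23},\ P_2,\ A_{24},\ P_4,\ A_{14}.$$
In $P_1,P_2,P_3,P_4$ it runs close alongside the seams of $D_2,D_1,D_4,D_3$ respectively. So the hexagon centers of $P_1,P_2$ lie on the side of $D_3,D_4$, and those of $P_3,P_4$ lie on the other side.

Coorient $Q^+$ towards $D_3,D_4$, and $Q^-$ towards $D_1,D_2$. Then $[Q^\pm]=[D_3]+[D_4]$.

Choose integers $q_v^\pm\ge0$ with $q_v^++q_v^-=y_3-y_2$. In the block at $v$, take the disjoint union of

- $y_2-y_1$ copies of $D_1$ with reversed coorientation,
- $y_4-y_3$ copies of $D_4$,
- $q_v^+$ copies of $Q^+$ and $q_v^-$ copies of $Q^-$.

This represents $\psi|_B$. It crosses $A_{ij}$ exactly $|y_k-y_l|$ times, and hence coherently.

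Its arcs in a pair of pants therefore all have one end on a cuff where $|\psi|$ is largest. They form at most two *bundles* of parallel arcs, each lying along a seam. The sizes of the bundles are the values of $|\psi|$ on the other two cuffs. The arcs cut the pants into *thin rectangles*, between parallel arcs, and one *thick piece*, which meets all three cuffs.

This arc system depends only on $\psi|_{P_e}$, so the discs in adjacent blocks glue up. Finally, choose integers $w(e)$ and take the oriented cut-and-paste sum with $|w(e)|$ copies of $P_e$, cooriented by the sign of $w(e)$. We call the result $F$ a *model surface*.

**Lemma 1.** *For any choice of the $q_v^\pm$, the $w(e)$ can be chosen so that $F$ is dual to $\psi$. Every component of $F$ has negative Euler characteristic, and*
$$-\chi(F)=\sum_v d_v+\sum_e|w(e)|,\qquad d_v=\tfrac12(y_3+y_4-y_1-y_2).\tag{2}$$
*If $z$ is a cycle in $\Gamma$ whose net inflow at $v$ through half-edges $3,4$ is $\zeta_v$, then*
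$$F\cdot Z(z)=\sum_e w(e)z(e)+\tfrac12\sum_v\zeta_v(q_v^+-q_v^-).\tag{3}$$

*Proof.* The difference $\psi-[F]$ vanishes on every block. By Mayer–Vietoris it is an integer combination of the $[P_e]$, which can be absorbed into $w$.

The surface $F$ is assembled from pieces glued along arcs. Assign to each piece its Euler characteristic minus half its number of glued sides. A copy of $D_1$ or $D_4$ receives $-\frac12$. A copy of $Q^\pm$ or a thick piece receives $-1$. A thin rectangle receives $0$. Summing gives (2). A chain of thin rectangles moves monotonically through the copies of $P_e$ and cannot close up, so every component contains a negative piece.

Finally, $Z(z)$ misses the $D_i$, meets $P_e$ algebraically $z(e)$ times, and meets $Q^\pm$ algebraically $\pm\zeta_v/2$ times. This gives (3). ∎

### 2.3 Extending over the regions

Suppose $\psi=\varphi|_N$. On a boundary torus of $N$ where $\psi$ is nonzero on the cuffs, $\partial F$ can be made coherently transverse to the cuff direction. On the other boundary tori, $\partial F$ consists of copies of the cuff.

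If $m(R)\ne0$, the class $\varphi|_{V_R}$ is represented by a horizontal surface. This is an $|m(R)|$-fold orbifold cover of $R$, so its Euler characteristic is $|m(R)|\chi(R)$. Its boundary is isotopic to $F\cap\partial V_R$, and we glue it to $F$.

If $m(R)=0$, the class $\varphi|_{V_R}$ is pulled back from $R$. We represent it by vertical annuli and tori with boundary $F\cap\partial V_R$.

By Mayer–Vietoris, the class of the glued surface differs from $\varphi$ by a combination of components of the $\partial V_R$. Correct this by oriented sum with copies of these tori inside $V_R$. The correction preserves Euler characteristic, and it keeps each piece horizontal or vertical. We obtain a surface $S$ dual to $\varphi$ with
$$-\chi(S)=-\chi(F)-\sum_R|m(R)|\chi(R).\tag{4}$$
If $\varphi$ is spanning, $S$ is a rational Seifert surface. The same construction applies when only some of the $V_R$ are attached to $N$.

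### 2.4 Starting from labels

The algorithm can start from purely combinatorial data.

**Lemma 2.** *An integer labeling $m$ of the regions comes from a class in $H^1(E;\mathbb Z)$ if and only if:*

- *(i) the order of every cone point in $R$ divides $m(R)$;*
- *(ii) the jump of $m$ across $\Gamma$ is constant along each component of $L$;*
- *(iii) $\sum_R g(R)m(R)=0$.*

*Proof.* Conditions (i) and (ii) are clearly necessary. Condition (iii) follows from (1), because $\sum_R\partial R=0$.

Conversely, (ii) defines classes on the blocks that agree on the pants. This gives a model surface and a class $\psi$ on $N$. Given (i), the standard presentation of $H_1(V_R)$ shows that $\psi$ extends over $V_R$ exactly when the error $\psi(Z(\partial R))-g(R)m(R)$ vanishes.

Adding half a fiber to $Z(\partial R)$ at each corner gives an integral cycle. In $V_R$ this cycle is homologous to an integer combination of regular and exceptional fibers. So the errors are integers, by (i). They sum to zero, by (iii). Changing $w(e)$ by one moves one unit of error across $e$. Since $\Sigma$ is connected, all errors can be removed. ∎

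At each crossing the two pairs of opposite corners have the same sum of labels, so $\sum g(R)m(R)=\sum n(R)m(R)$. For a knot, (i)–(iii) are therefore the conditions defining a formal rational Seifert surface in [LS]. No fiber distribution is needed, as remarked there without a detailed proof.

## 3. Optimizing the surface

Write $\varepsilon(e)=\pm1$ according to whether $\varepsilon$ agrees with the chosen orientation of $e$. Let $I_v$ be the incoming pair of $\varepsilon$ at $v$.

If $I_v=\{3,4\}$ or $\{1,2\}$, then $\zeta_v=2$ or $-2$ respectively, and $b_v(\varepsilon)=d_v-q_v^+-q_v^-$. Otherwise $\zeta_v=0$ and $b_v(\varepsilon)=d_v$. So (2) and (3) give, for every model surface $F$ dual to $\psi$,
$$-\chi(F)-\ell_\varepsilon(\psi)=\sum_e\big(|w(e)|-\varepsilon(e)w(e)\big)+2\!\!\sum_{I_v=\{3,4\}}\!\!q_v^-+2\!\!\sum_{I_v=\{1,2\}}\!\!q_v^+ .\tag{5}$$
All terms on the right are nonnegative. Call $F$ and $\varepsilon$ *compatible* if they all vanish.

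**Proposition 3.** *Every $\psi\in H^1(N;\mathbb Z)$ has a model surface compatible with some $\varepsilon$. Hence*
$$\min_F\,(-\chi(F))=\max_\varepsilon\ell_\varepsilon(\psi).$$

*Proof.* Form a 4-valent graph $\Gamma'$ as follows. Split each crossing $v$ into a vertex $v'$ carrying half-edges $3,4$ and a vertex $v''$ carrying half-edges $1,2$. Add two edges from $v'$ to $v''$.

A model surface gives an integer 1-cochain $t$ on $\Gamma'$. Its value is $w(e)$ on an old edge, and its values on the two new edges at $v$ are $q_v^+$ and $-q_v^-$.

Adding a coboundary to $t$ preserves each sum $q_v^++q_v^-$. It also preserves (3), which is the pairing of $t$ with a cycle of $\Gamma'$. A class on $N$ is determined by its restrictions to the blocks and its values on the cycles $Z(z)$. So any cohomologous integer cochain with all $q_v^\pm\ge0$ defines a model surface for the same class.

By linear programming duality, with $f$ ranging over the edges of $\Gamma'$ and $p$ over real 0-cochains,
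$$\min_p\sum_f|(t+\delta p)(f)|=\max\{\langle t,u\rangle: u\text{ a real 1-cycle of }\Gamma',\ |u(f)|\le1\}.$$
The incidence matrix of a directed graph is totally unimodular [Sch, Ch. 19], so the minimum is attained at an integral $p$.

For the maximum, orient $\Gamma'$ by a fixed Eulerian orientation and write $u=1-2u'$. Then $u'$ ranges over circulations with $0\le u'\le1$, which form an integral polytope. So the maximum is attained at an Eulerian orientation $u$ of $\Gamma'$.

Replace $t$ by an integral minimizer. If some $q_v^-<0$, then $t$ is positive on both new edges at $v$. Lowering $p(v'')$ by one saves $2$ on these edges and costs at most $2$ on old edges. It does not affect the other new edges. The case $q_v^+<0$ is symmetric. Repeating, we obtain a minimizer with all $q_v^\pm\ge0$.

Equality of the two optima gives $u(f)t(f)=|t(f)|$ for every $f$. The restriction $\varepsilon$ of $u$ to $\Gamma$ is Eulerian, and $\varepsilon(e)w(e)=|w(e)|$. If $I_v=\{3,4\}$, then $u$ directs both new edges from $v'$ to $v''$, which forces $q_v^-=0$. Likewise $I_v=\{1,2\}$ forces $q_v^+=0$. ∎

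The algorithm outputs the extension $S$ of such an optimal model surface. For a diagram with $c$ crossings, the optimization is a network linear program on $2c$ vertices and $4c$ edges. It takes time polynomial in $c$ and the bit length of $t$.

**Proof of Theorem A(1).** Proposition 3 and (4) give $-\chi(S)=U(\varphi)$. By Lemma 1, a disc or sphere component of $S$ must contain a horizontal piece. It then meets a fiber coherently, so it is homologically nontrivial. This is impossible if $E$ is irreducible and not a solid torus. ∎

## 4. Fibers and the norm of $N$

**Lemma 4.** *Suppose $\psi$ is nonzero on every cuff. Let $F$ be a model surface for $\psi$, compatible with $\varepsilon$, with every $w(e)\ne0$. Then $N$ cut along $F$ is a product.*

*Proof.* Identify parallel copies of discs and of pants, pinch each bundle to one arc, and smooth according to the coorientations. This gives a cooriented branched surface carrying $F$ with positive weights. It suffices to show that its complementary regions are products. Each of them lies in one block.

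In a block the $y_i$ are distinct. So $D_1$, $D_4$ and at least one of $Q^\pm$ occur. Let $n\in\{3,4\}$ be the number of disc types that occur.

The classes of $D_1$, $D_4$ and either $Q^\pm$ form a basis of $H^1(B)$. Hence the $n$ discs cut the handlebody $B$ into $n-2$ balls. When $n=4$, one ball meets both sides of $D_1$ and the other meets both sides of $D_4$. So every ball has both positive and negative horizontal boundary.

The bundles, each listed from its negative side to its positive side, are as follows. An absent $Q^\pm$ is to be deleted.

| Pants | First bundle | Second bundle |
|---|---|---|
| $P_1$ | $D_4$ | $Q^-,\ Q^+$ |
| $P_2$ | $D_4$ | $Q^-,\ D_1,\ Q^+$ |
| $P_3$ | $D_1$ | $Q^+,\ D_4,\ Q^-$ |
| $P_4$ | $D_1$ | $Q^+,\ Q^-$ |

The thick piece of each $P_i$ is a disc. If $i$ is incoming, its positive side faces $B$. It is then joined smoothly to the positive sides of the last entries of its two bundles. If $i$ is outgoing, it is joined to the negative sides of the first entries.

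The table shows that each thick piece joins two distinct discs. It also shows that the two incoming pants, or the two outgoing pants, join the same pair of discs only in two cases:

- $I_v=\{1,2\}$ and $Q^+$ occurs;
- $I_v=\{3,4\}$ and $Q^-$ occurs.

Compatibility excludes both. So the positive horizontal boundary consists of $n$ discs joined by two bands without forming a cycle. It is therefore a union of $n-2$ discs, and the same holds for the negative boundary.

Each ball thus has exactly one disc of each sign. The rest of its boundary is an annulus, and each cusp rectangle of the branched surface crosses this annulus from one disc to the other. So the ball is a product. ∎

Write $x_N$ for the Thurston norm of $N$, and put $\omega_\varepsilon=\sum_e\varepsilon(e)[P_e]$. The class $\omega_\varepsilon$ vanishes on every block.

**Proposition 5.** *If $L$ has a spanning class, then $N$ is irreducible with incompressible boundary, and*
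$$x_N(\psi)=\max_\varepsilon\ell_\varepsilon(\psi)\quad\text{for all }\psi\in H^1(N;\mathbb R).$$

*Proof.* The meridians have infinite order in $H_1(N)$ by hypothesis. So do the fibers, since $\pi^{-1}(\nu)\cong\nu\times S^1$. By continuity and homogeneity, it suffices to treat integral classes $\psi$ that are nonzero on every cuff.

Choose compatible $F$ and $\varepsilon$ for $\psi$. Multiply all parameters by $n\geq 1$ and add $\varepsilon(e)$ to each $w(e)$. This gives a model surface for $n\psi+\omega_\varepsilon$ satisfying the hypotheses of Lemma 4.

This surface is a union of fibers of negative Euler characteristic, which gives the first two assertions. Fibers minimize the norm [Th], so $x_N(n\psi+\omega_\varepsilon)=\ell_\varepsilon(n\psi+\omega_\varepsilon)$. Divide by $n$ and let $n\to\infty$. We get $x_N(\psi)=\ell_\varepsilon(\psi)$, and $\varepsilon$ is a maximizer by (5). ∎

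**Proof of the first assertion of Theorem A(3).** Let $\varepsilon$ be the unique maximizer for $\varphi$. For large $n$ it is also the unique maximizer for $n\varphi|_N-\omega_\varepsilon$. By (5), an optimal model surface for that class is compatible with $\varepsilon$.

Adding $\varepsilon(e)$ to each $w(e)$ gives a model surface for $n\varphi|_N$ satisfying Lemma 4. Its horizontal extension cuts each $V_R$ into products. So the extended surface is a union of parallel fibers of a fibration of $E$, with Euler characteristic $-nU(\varphi)$. ∎

## 5. Filling in the regions

We use two standard facts from sutured manifold theory.

Let $Y$ be a compact oriented 3-manifold with toral boundary. Let $S$ be an oriented surface meeting every boundary torus in coherently oriented essential curves. Cutting along $S$ gives a sutured manifold $X$. We write $\partial_\pm X$ for the two copies of $S$, and call the annuli coming from $\partial Y$ the *sutures*.

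**(S1)** $X$ is taut if and only if $Y$ is irreducible and $S$ is incompressible and norm-minimizing [G1]. In that case we call $S$ *taut*.

**(S2)** Consider disjoint annuli in a sutured manifold $X$, each running from $\partial_+X$ to $\partial_-X$, none of whose boundary curves bounds a disc in $\partial_\pm X$. Then $X$ is taut if and only if its decomposition along these annuli is taut [G1, Lemma 3.12], [Sc, §4].

For a set $\mathcal A$ of regions, put $N_{\mathcal A}=N\cup\bigcup_{R\in\mathcal A}V_R$.

**Lemma 6.** *Let $\mathcal A\subset\mathcal B$, and suppose each disc region in $\mathcal B\setminus\mathcal A$ has excess at least $2$. Let $\psi\in 2H^1(N_{\mathcal B};\mathbb Z)$ have all $a(K)\ne0$, and have $m(R)=0$ exactly for $R\in\mathcal A$. Let $S\subset N_{\mathcal B}$ be an extended model surface for $\psi$. If $S\cap N_{\mathcal A}$ is taut in $N_{\mathcal A}$, then $S$ is taut in $N_{\mathcal B}$.*

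*Proof.* Let $X$ and $\widehat X$ be $N_{\mathcal A}$ and $N_{\mathcal B}$ cut along $S$. For $R\in\mathcal B\setminus\mathcal A$, the surface cuts $V_R$ into products $C\times I$. Call the surfaces $C$ *plates*. Then $\widehat X$ is obtained from $X$ by attaching these products along sutures.

*Step 1: a product submanifold.* Thicken $P_e$ to $P_e\times[0,|w(e)|]$, with the added copies of $P_e$ at the half-integer levels. Call the integer levels *stations*. They cut $N$ into blocks and *layers*.

The surface meets each station in the arc system of §2.2. The thin rectangles of the stations are product discs in $X$. Since $\psi$ is even, every nonempty bundle has at least two arcs.

Take the union of the products $C\times I$, collars of all sutures of $X$, and neighborhoods of all thin rectangles in stations. This is a product $W_0\times I\subset\widehat X$, in which each rectangle contributes a *band* to $W_0$. Its frontier consists of annuli in $X$ running from $\partial_+X$ to $\partial_-X$.

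Suppose an end of a frontier annulus bounds a disc in $\partial_\pm X$. Since $X$ is taut, so does the other end, and the annulus cuts off a ball $D^2\times I$ disjoint from the sutures. Every component of $(W_0\times I)\cap X$ meets the sutures, so this ball lies outside $W_0\times I$.

Add all such balls to obtain a product $W\times I$. Thus $W$ is $W_0$ with some *added discs*.

**Claim.** *Every component $W_1$ of $W$ that is disjoint from the sutures of $\widehat X$ has $\chi(W_1)\le0$.*

*Step 2: an Euler characteristic count.* The surface $W_1$ consists of plates with their collars, $n_b$ bands and $n_d$ added discs. The band ends cut the boundaries of the plates into $2n_b$ *intervals*, apart from circles with no band end.

A suture crosses a station in a segment of a cuff. Call the segment thin or thick according to the adjacent piece of the station. The thin segments are exactly the band ends.

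No added disc of $W_1$ runs past a thick segment. Otherwise its ball would contain the adjacent thick piece, up to collars. That piece meets the meridional cuff, so $W_1$ would meet a suture on $\partial E$.

Every suture crosses a station, so an added disc is not attached along a circle without band ends. Moreover, each of its intervals crosses a single block or layer, from one boundary pair of pants to another. Such an interval joins two different band sides. So each added disc uses at least two intervals.

Let $u(C)$ count the intervals of $\partial C$ not used by added discs. Then $\sum_C u(C)\le2n_b-2n_d$, and so
$$\chi(W_1)=\sum_C\chi(C)-n_b+n_d\le\sum_C\big(\chi(C)-\tfrac12u(C)\big).$$
A plate has $\chi(C)\le0$ unless it is a meridian disc of $V_R$ for a disc region $R$. It remains to show $u(C)\ge2$ in that case.

*Step 3: the twisting estimate.* On $\partial V_R$ use the height coordinate of §2.1. It is defined locally up to adding $\frac12$, and the seams end at heights $0$ and $\frac12$. The total change in height is $0$ along $Z(\partial R)$ and $1$ along a fiber. By (1), its absolute value along a meridian of $V_R$ is $\alpha|g(R)|$.

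Squeeze each bundle onto its seam, so that thin segments have length $0$ and thick segments have length at most $1$. Follow the midpoint of the suture $\partial C\times I$ from station to station.

- It crosses blocks $\alpha k(R)$ times. Each arc of $S$ on an annulus $A_{ij}$ stays in one closed half of that annulus. So each crossing changes the height of the midpoint by at most $\frac12$.
- In a layer, the oriented sum with one pair of pants carries each cuff segment to an adjacent one. Two thick segments are never adjacent, because bundles have at least two arcs. The height changes by $0$ between two thin segments, and by at most $\frac12$ between a thin segment and a thick one.

Let $s$ be the number of changes between thin and thick around the suture. Then
$$\alpha|g(R)|\le\tfrac12\alpha k(R)+\tfrac12s.$$
Excess at least $2$ gives $s\ge4$. So at least two intervals of $\partial C$ contain thick segments, and by Step 2 neither is used. This proves the Claim.

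*Step 4: tautness.* By construction, no end of a frontier annulus of $W\times I$ bounds a disc in $\partial_\pm X$. None bounds a disc in $\partial_\pm\widehat X$ either. An innermost such disc would either lie in $\partial_\pm X$, or be a copy of a component of $W$ contradicting the Claim. The Claim also shows that $W$ has no sphere component.

Let $X'$ be the closure of $\widehat X\setminus(W\times I)$. The frontier annuli decompose both $X$ and $\widehat X$ into $X'$ and a taut product. By (S2), tautness of $X$ gives tautness of $X'$, and then of $\widehat X$. ∎

**Proof of Theorem A(2).** By homogeneity we may assume $\varphi$ is even. Let $\mathcal Z$ be the set of regions with $m(R)=0$. We fill these regions first, using a perturbation of $\varphi$.

Each edge borders a region outside $\mathcal Z$, because $\varphi$ is spanning. So every component of $N_{\mathcal Z}$ has at least two boundary tori. Also, $N_{\mathcal Z}$ lies in the complement of a fiber of $M$, where the regular fiber has infinite order in homology. Hence the classes that are nonzero on every cuff are dense in $H^1(N_{\mathcal Z};\mathbb R)$.

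Let $\psi$ be an even integral class of this kind, and let $F$ be an optimal model surface for it. By Proposition 5 and Lemma 1, $F$ is norm-minimizing and all its components have negative Euler characteristic. So it is incompressible, and hence taut in $N$.

Lemma 6 for $\emptyset\subset\mathcal Z$ shows that the extension of $F$ is taut in $N_{\mathcal Z}$. In particular $N_{\mathcal Z}$ is irreducible. No component of $N_{\mathcal Z}$ is a solid torus, so the extension has no disc components. Writing $m_\psi$ for the fiber values of $\psi$, we get
$$x_{N_{\mathcal Z}}(\psi)=\max_\varepsilon\ell_\varepsilon(\psi)-\sum_{R\in\mathcal Z}|m_\psi(R)|\chi(R).$$
By homogeneity and continuity, this also holds for $\varphi|_{N_{\mathcal Z}}$.

Now let $S$ be the output of the algorithm for $\varphi$. The last formula says that $S\cap N_{\mathcal Z}$ is norm-minimizing. Its components have negative Euler characteristic, apart from vertical tori inside the $V_R$. A compressible torus in an irreducible manifold is null-homologous, so we may discard such tori. Then $S\cap N_{\mathcal Z}$ is taut.

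Apply Lemma 6 with $\mathcal A=\mathcal Z$ and $\mathcal B$ the set of all regions. It shows that $S$ is taut in $E$, so $E$ is irreducible. If $E$ is not a solid torus, then $x(\varphi)=-\chi(S)=U(\varphi)$. If it is, then $x(\varphi)=0\ge U(\varphi)$. ∎

**Proof of the converse in Theorem A(3).** Here $\mathcal Z=\emptyset$. The taut surface $S$ above meets every cuff coherently, and each of its components meets some cuff. So no nonempty union of components is null-homologous.

If $\varphi$ is fibered, $S$ is therefore isotopic to a union of fibers [Th], and $\widehat X$ is a product. The incompressible annuli of Step 4 are then vertical [W]. So $X'$ is a product, and hence so is $X$. Thus $\varphi|_N$ is fibered, and $x_N$ is linear near it [Th].

On the other hand,
$$\ell_\varepsilon(\varphi|_N+t[P_e])=\ell_\varepsilon(\varphi)+t\,\varepsilon(e).$$
If two maximizers differed on $e$, Proposition 5 would give $x_N(\varphi|_N+t[P_e])=x_N(\varphi|_N)+|t|$, which contradicts linearity. ∎

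## 6. Finding an optimal diagram

Regard a rational Seifert surface as mapped into $M$, with $|a(K)|$ sheets meeting along each component $K$. Call a point of $S$ *positive* or *negative* according to the sign with which the fiber crosses $S$ there.

In general position, the remaining points form a properly embedded 1-manifold $\Phi\subset S$ that misses the exceptional fibers. It consists of fold points of $\pi|_S$ and finitely many cusps.

**Lemma 7.** *Let $\gamma\subset\operatorname{int}S$ be an embedded arc meeting $\Phi$ exactly at its endpoints, transversely and at fold points. Then an isotopy of $S$ supported near $\gamma$ changes $\Phi$ by surgery along $\gamma$.*

*Proof.* By symmetry, assume the interior of $\gamma$ is positive. At a fold point the fiber direction is tangent to $S$ and transverse to $\Phi$. So we may take $\gamma$ nowhere tangent to the fibers. At each endpoint we may also choose on which side of the fiber direction it leaves.

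Choose coordinates $(r,y,z)$ near $\gamma$, with $\gamma$ on the $r$-axis and $\partial_z$ the fiber direction. Along $\gamma$ the positive conormal of $S$ is $\cos\theta\,dy+\sin\theta\,dz$. Here $0<\theta<\pi$ in the interior, and $\theta\in\{0,\pi\}$ at the endpoints. By the choice above, we can arrange $\theta=0$ at both endpoints.

Replace $z$ by $z-\lambda y$ with $\lambda$ large. The $dy$-coefficient of the conormal is then positive along all of $\gamma$. So near $\gamma$ the surface is a graph $y=-f(r,z)$, and the sign of a point is the sign of $\partial f/\partial z$.

Decrease $\partial f/\partial z$ in a very thin neighborhood of $\gamma$, so that its negative set gains a band along $\gamma$. Each line $r=\text{const}$ through this neighborhood meets the positive set nearby. Near the endpoints this holds because $\Phi$ is transverse to these lines. So we can restore the integral along each line by adding a nonnegative function supported in the positive set.

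Integrating in $z$ gives a compactly supported, $C^0$-small change of $f$. This is the required isotopy. ∎

**Proof of Theorem B.** Start with $L$ generic and with a self-crossing on every component.

*Step 1: arrange the sheets along $L$.* The sheets along a component are coherently oriented. So they are all positive when they all leave $L$ on the appropriate side of the vertical plane through its tangent line. Their twisting around $L$ can be realized by passing one sheet at a time across the other side.

Thus we may assume that all sheets are positive along $L$, except along finitely many disjoint short arcs $\beta_j\subset L$ away from the crossings. Along the interior of each $\beta_j$ exactly one sheet is negative. By inserting a full twist and its inverse, we ensure that every component of $S$ has such a negative arc. Put the rest of $S$ in general position.

*Step 2: make the negative set a union of discs.* Let $S_-$ be the closure of the negative set. By Lemma 7 we can cut $S_-$ along arcs and attach bands to it.

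First cut along an arc parallel to each $\beta_j$, splitting off a disc that contains $\beta_j$. The other components of $S_-$ lie in $\operatorname{int}S$. They have nonempty boundary, since $S$ has no closed component. Cut them into discs.

The positive set is now connected in each component of $S$. So we can join the interior discs, one at a time, to discs meeting $\partial S$.

After this, $S_-$ is a union of discs $\Delta_j$, each meeting $\partial S$ in the single arc $\beta_j$. These discs are disjointly embedded in $M$, because the $\beta_j$ are disjoint in $L$.

*Step 3: push the link across the discs.* Isotope $L$ across each $\Delta_j$, replacing $\beta_j$ by the rest of $\partial\Delta_j$. Call the result $L'$.

Dragging $S$ along deletes $\Delta_j$. It also extends each other sheet along $\beta_j$ by a parallel copy of $\Delta_j$ with the opposite orientation. These copies are positive. The sheets they extend leave $\beta_j$ on the side opposite to $\Delta_j$, so no fold is created along $\beta_j$.

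The copies can be taken arbitrarily close to $\Delta_j$. Hence the new surface $S'$ can be made positive outside any prescribed neighborhood of $L'$.

By general position, $\pi|_{L'}$ is locally injective and has only finitely many multiple points, all transverse double points. Every component keeps a self-crossing. The link $L'$ has finitely many corners and vertical tangencies, none of them over a double point.

Choose a regular neighborhood $\nu$ of $\pi(L')$. Near each corner or vertical tangency, $L'$ is a section over an embedded arc. So it can be smoothed inside $\pi^{-1}(\nu)$ without creating crossings. Thus $L'$ is generic, and $S'$ is positive throughout every $V_R$.

*Step 4: compare Euler characteristics.* Each $S'\cap V_R$ is empty or horizontal, with Euler characteristic $|m(R)|\chi(R)$. The surface $S'\cap N$ has no closed components. It has no disc components, because its boundary curves are essential and $\partial N$ is incompressible. By Proposition 5,
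$$\max_\varepsilon\ell_\varepsilon(\varphi)=x_N(\varphi|_N)\le-\chi(S'\cap N)=-\chi(S)+\sum_R|m(R)|\chi(R).$$
This is the inequality $U(\varphi)\le-\chi(S)$. ∎
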